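\documentclass[aps,prl,onecolumn,12pt,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{Exact Finite-Size Corrections to Lyapunov Exponents and Kolmogorov-Sinai Entropy in One-Dimensional Lorentz Lattice Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average Lyapunov exponent of an open Lorentz lattice gas on $L$ sites differs from that of the closed gas by a term of order $L^{-2}$, which has been known only in mean field approximation. Here the average over the disorder is carried out rigorously. The topological pressure near $\beta=1$, the escape rate, the Lyapunov exponent and the Kolmogorov-Sinai entropy have asymptotic expansions to all orders in $1/L$, and the first terms are found for a general mixture of scatterers. Mean field theory turns out to be incorrect at order $L^{-2}$. For scatterers of density $\rho$ and entropy $h$ per collision it underestimates both the Lyapunov exponent and the entropy by $\pi^2h(1-\rho)(3+\rho)/(16\rho L^2)$. The broad Gaussian distribution seen in earlier simulations is also derived.
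\end{abstract}
\pacs{05.20.Dd, 05.45.-a, 05.60.Cd}
\maketitle

This letter determines how the disorder-averaged chaotic properties of an open one-dimensional Lorentz lattice gas (LLG) depend on its size $L$. In the escape-rate formalism of Gaspard and Nicolis \cite{GN}, diffusion appears in the terms of order $L^{-2}$ in the Lyapunov exponent and the Kolmogorov-Sinai (KS) entropy. Ernst, Dorfman, Nix and Jacobs \cite{EDNJ} estimated these terms by a mean field theory (MFT), in which the scatterers are equally spaced. Later work retained this estimate and studied the failure of MFT for other quantities, by ring kinetic theory \cite{ring} and through localization on rare clusters \cite{ABED,AE}. For mixtures of scatterers, Ref.~\cite{ABED} notes that even a mean field estimate was lacking. The difficulty is that the Lyapunov exponent fluctuates by $L^{-1/2}$ from sample to sample, so its mean is needed to fourth order in the fluctuations. Limit theorems for eigenvalues of random elliptic operators \cite{Due} give the Gaussian fluctuations, but do not reach this order. We obtain the mean by combining the phase formalism for disordered chains \cite{LGP} with Lagrange's inversion theorem. The results are Eqs.~(\ref{allorders}) and (\ref{main})--(\ref{psiII}) below.

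A particle moves with velocity $\pm1$ on the sites $r=1,\dots,L$ and is absorbed when it leaves them. At site $r$ it is reflected with probability $q_r$ and transmitted with probability $p_r=1-q_r$. Either $q_r=0$, and the site is empty, or $q_*\le q_r\le1-q_*$ for a fixed $q_*>0$, and it holds a scatterer. We treat two ensembles.

(I) The $q_r$ are independent, with any common distribution of this kind that is not concentrated at $0$.

(II) As in Ref.~\cite{EDNJ}, $N$ identical scatterers with parameters $p,q$ are placed uniformly at random. The density $\rho=N/L$ stays in a closed subinterval of $(0,1)$.

Brackets denote the ensemble average. A bar denotes the average over a single site, which in case (II) is occupied with probability $\rho$. We put
\begin{equation}\label{defs}
\begin{gathered}
\kappa_r=q_r/p_r,\qquad h_r=-p_r\ln p_r-q_r\ln q_r,\qquad K=\ov\kappa,\qquad\lambda_0=\ov h,\\
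\xi_r=\kappa_r/K-1,\qquad\eta_r=h_r-\lambda_0,\qquad\sigma^2=\ov{\xi^2}.
\end{gathered}
\end{equation}
For identical scatterers $K=\rho q/p$ and $\lambda_0=\rho h$, with $h=-p\ln p-q\ln q$.

Let $w_\beta$ be the transition matrix with $p_r,q_r$ replaced by $a_r=p_r^\beta$, $b_r=q_r^\beta$. The topological pressure $\psi_\beta(L)$ is the logarithm of its largest eigenvalue. The escape rate, Lyapunov exponent and KS entropy are
\begin{equation}
\gamma(L)=-\psi_1(L),\qquad\lambda(L)=-\partial_\beta\psi_\beta(L)\big|_{\beta=1},\qquad h_{\rm KS}(L)=\lambda(L)-\gamma(L).
\end{equation}
For case (II) the prediction of Ref.~\cite{EDNJ} is, with $a=p^\beta$ and $b=q^\beta$,
\begin{equation}\label{MF}
\psi^{\rm MF}_\beta=\rho\ln(a+b)-\frac{\rho a}{2b}\Big(\frac{\pi}{N+a/b}\Big)^2,\qquad
\lambda^{\rm MF}=\lambda_0+\frac{\pi^2}{\rho L^2}\,\frac{p}{2q}\ln\frac pq+O(L^{-3}).
\end{equation}

We call an event \emph{negligible} if its probability decays faster than every power of $L$. Configurations with fewer than two scatterers trap no trajectory. They are negligible, and we assign them $\psi_\beta=0$. In all others the particle can bounce between two scatterers, so $\beta\ln q_*\le\psi_\beta\le\ln2$ for $\beta>0$. Since $\psi_\beta$ is convex in $\beta$, $\lambda(L)$ is bounded too. Negligible events therefore do not affect any expansion in powers of $1/L$.

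We first turn the eigenvalue problem into an equation for an angle. Let $U_r$ and $V_r$ be the amplitudes of the right and left movers on the bond $(r,r+1)$. An eigenvector of $w_\beta$ with eigenvalue $e^\psi$ satisfies
\begin{equation}\label{eig}
e^\psi U_r=a_rU_{r-1}+b_rV_r,\qquad e^\psi V_{r-1}=b_rU_{r-1}+a_rV_r,\qquad U_0=V_L=0 .
\end{equation}
The bonds between the two outermost scatterers form an irreducible block of $w_\beta$, and no other state can be visited twice. A solution with $V_0>0$ does not vanish on this block. If it is also nonnegative, then $\psi=\psi_\beta(L)$ by the Perron--Frobenius theorem.

Put $F=U+V$, $J=U-V$, $\nu_r=\kappa_r^\beta$ and $\mu_r=\ln(a_r+b_r)-\psi$. By (\ref{eig}), site $r$ maps $(F_{r-1},J_{r-1})$ to $(F_r,J_r)$ through
\begin{equation}
M=\begin{pmatrix}\cosh\mu-\nu\sinh\mu&\ \sinh\mu-\nu(\cosh\mu+1)\\
\sinh\mu-\nu(\cosh\mu-1)&\ \cosh\mu-\nu\sinh\mu\end{pmatrix}
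=\exp\begin{pmatrix}0&-\alpha\\ \zeta&0\end{pmatrix},
\end{equation}
where the index $r$ is omitted. As $\det M=1$, the second form holds for small $\mu$ with $(\alpha,\zeta)=(-M_{12},M_{21})\arcsin(\sqrt z)/\sqrt z$ and $z=-M_{12}M_{21}$. Hence
\begin{equation}\label{alze}
\alpha=2\nu+(\tfrac23\nu^2-1)\mu+O(\mu^2),\qquad\zeta=\mu-\tfrac16\nu\mu^2+O(\mu^3).
\end{equation}

We trade $\psi$ for a wave number $k$, defined by $k^2=\ov\alpha\,\ov\zeta$. With $y=\beta-1$ and $g=\ov\mu$ we have $\mu_r=g-y\eta_r+O(y^2)$ and $\nu_r=\kappa_r+y\kappa_r\ln\kappa_r+O(y^2)$. Then (\ref{alze}) gives $k^2=2Kg\,[1-\Theta y+O(g)]+O(y^2)$, where
\begin{equation}\label{Theta}
\Theta=-\frac{\ov{\kappa\ln\kappa}}K+\frac{\ov{\kappa^2\eta}}{3K}-\frac{\ov{\kappa\eta}}3
=-\frac{\ov{\kappa\ln\kappa}}K+\frac K3\big(\ov{\xi^2\eta}+\ov{\xi\eta}\big).
\end{equation}
By the implicit function theorem $\psi$ is a holomorphic function of $(k^2,y)$ near the origin, and $-\psi=\lambda_0y+k^2(1+\Theta y)/(2K)+O(k^4)+O(y^2)$. We introduce the scaled variables
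\begin{equation}
\ep=(L+1/K)^{-1},\qquad k=\ep T,\qquad\beta=1+\ep^2x .
\end{equation}
The function $G(T,x)=-\psi/\ep^2$ is holomorphic in $T$, $x$ and $\ep$, and
\begin{equation}\label{G}
G=\lambda_0x+\frac{T^2}{2K}+O(\ep^2),\qquad
\partial_xG(T,0)=\lambda_0+\ep^2\,\frac{\Theta T^2}{2K}+O(\ep^4).
\end{equation}

Now write $(X,Y)=(F,-\ov\alpha J/k)\propto(\sin\phi,\cos\phi)$. Site $r$ carries $\phi_{r-1}$ to $\phi_r$ by following, for unit time, the flow $\dot\phi=k[1+v_r(\phi)]$. Here $v_r=(\alpha_r/\ov\alpha-1)\cos^2\phi+(\zeta_r/\ov\zeta-1)\sin^2\phi$. The choice of $k$ makes $\ov v=0$ exactly, and
\begin{equation}\label{v}
v_r=\xi_r\cos^2\phi+\chi_r\sin^2\phi+O(\ep^2),\qquad\chi_r=-2Kx\,\eta_r/T^2 .
\end{equation}
The condition $U_0=0$ fixes $\phi_0=\arctan(k/\ov\alpha)=k/(2K)+O(\ep^3)$. Up to a common factor, $U=\sin(\phi-\phi_0)$ and $V=\sin(\phi+\phi_0)$. So $V_L=0$ holds if $\phi_L=\pi-\phi_0$, that is, if
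\begin{equation}\label{root}
T+\delta(T,x)=\pi,\qquad\delta\equiv\phi_L+\phi_0-T .
\end{equation}

A real solution of (\ref{root}) with $T$ near $\pi$ gives the \emph{largest} eigenvalue. Indeed, each site acts on $\phi$ as an increasing map that displaces it by $O(\ep)$. By (\ref{eig}), $U_{r-1}=0<V_{r-1}$ implies $U_r\ge0$, and $V_{r-1}=0<U_{r-1}$ implies $V_r\le0$. Thus neither $\phi_0$ nor $\pi-\phi_0$ is ever moved downward. The angle cannot fall below $\phi_0$, and it cannot come back after exceeding $\pi-\phi_0$. All $\phi_r$ therefore lie in $[\phi_0,\pi-\phi_0]$, where $U,V\ge0$.

Next we solve (\ref{root}). Fix $x_0>0$. Let $T$ and $x$ be complex, with $|T-\pi|\le d$ and $x$ within distance $d$ of $[-x_0,x_0]$. As long as $|{\rm Im}\,\phi|\le1$, the flow obeys $|\dot\phi|\le C\ep$ and $|{\rm Im}\,\dot\phi|\le C\ep(d+|{\rm Im}\,\phi|)$. For small fixed $d$, Gronwall's inequality keeps $\phi$ in this strip. So $\delta$ is holomorphic and bounded, uniformly in $L$ and in the configuration. Since $kL+2\phi_0=T+O(\ep^3)$,
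\begin{equation}\label{mart}
\delta=k\sum_{r=1}^Lv_r(\phi_{r-1})+O(\ep).
\end{equation}

In case (I) this sum is a martingale. Burkholder's inequality \cite{HH} bounds the norm $\|\cdot\|_n=\av{|\cdot|^n}^{1/n}$, $n\ge2$, of a martingale with increments $\Delta_r$ by $C_n(\sum_r\|\Delta_r\|_n^2)^{1/2}$. Hence $\|\delta\|_n=O(L^{-1/2})$, and the same holds for $\phi_r-kr$. By Cauchy's formula it also holds for $\delta_*$, the maximum of $|\delta|$ on the domain with $d$ replaced by $d/2$. Ensemble (II) is ensemble (I) conditioned on the most probable value of $N$, whose probability is at least $1/(L+1)$. In both cases, therefore,
\begin{equation}\label{mom}
\av{\delta_*^{\,n}}\le C_nL^{1-n/2}\qquad\text{for all }n\ge2 .
\end{equation}

Outside a negligible event $\delta_*\le d/4$, so that $|\delta|<|T-\pi|$ on the circle $|T-\pi|=d/2$. Lagrange's theorem \cite{WW} then states that (\ref{root}) has exactly one root $T_L(x)$ inside the circle, and that
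\begin{equation}\label{Lag}
G(T_L,x)=G(\pi,x)+\sum_{n\ge1}\frac{(-1)^n}{n!}\,\partial_T^{\,n-1}\big[\delta^n\,\partial_TG\big]_{T=\pi}.
\end{equation}
For real $x$ the root is real, by uniqueness, and the left side equals $-\psi_\beta(L)/\ep^2$. Its $x$-derivative at $x=0$ is $\lambda(L)$. The $n$th term is at most $C(2\delta_*/d)^n$. By (\ref{mom}), truncation at $n=2m+2$ changes the average by $O(L^{-m})$. All such estimates are uniform in complex $T$ and $x$, so they may be differentiated. It remains to find the moments $\av{\delta^n}$.

We show first that these moments can be expanded to all orders. The vector $Z_r=(X_r,Y_r)$, started at $Z_0=(\sin\phi_0,\cos\phi_0)$, obeys $Z_r=S_rZ_{r-1}$. The matrix $S_r=1+O(\ep)$ is holomorphic in $\ep$. In case (I), $\ov S^{\,-r}Z_r$ is a martingale with increments $O(\ep)$, and $\ov S^{\,L}Z_0=Z_\infty+O(\ep)$ with $Z_\infty=(\sin T,\cos T)$. So $|Z_L-Z_\infty|$ satisfies the bounds (\ref{mom}) in both ensembles. Outside a negligible event,
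\[
\delta=\phi_0+\arctan\frac{X_L\cos T-Y_L\sin T}{X_L\sin T+Y_L\cos T},
\]
which is holomorphic in $Z_L$ near $Z_\infty$. To any given order in $1/L$ we may thus replace $\delta^n$ by a Taylor polynomial in $Z_L-Z_\infty$.

The monomials of degree $l$ in $Z_L$ are the components of $S_L^{\otimes l}\cdots S_1^{\otimes l}Z_0^{\otimes l}$. In case (I) the average of the matrix product has the form
\begin{equation}\label{power}
(1+\ep\Gamma)^L=\exp\big[(\ep^{-1}-K^{-1})\ln(1+\ep\Gamma)\big],
\end{equation}
with $\Gamma$ holomorphic in $\ep$. This is holomorphic at $\ep=0$. In case (II) write $S_r^{\otimes l}=1+\ep(\Gamma_0+n_r\Gamma_1)$, where $n_r$ is the occupation number, and define $A_j$ by $[1+\ep(\Gamma_0+z\Gamma_1)]^L=\sum_jA_jz^j$. Applying (\ref{power}) on $|z|=2$ shows that the $A_j$ are holomorphic in a fixed disc around $\ep=0$, with $\|A_j\|\le C2^{-j}$. The matrix product is linear in each $n_r$, so its average is
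\[
\sum_jA_j\prod_{i=0}^{j-1}\frac{\rho-i/L}{1-i/L}.
\]
The terms with $j>L^{1/4}$ are smaller than any power of $1/L$. In the others, the last factor has a Taylor expansion in $1/L$ whose $m$th coefficient is a polynomial in $\rho$ of size $O(j^{2m})$, with remainder $O(j^{2m}L^{-m})$ after $m$ terms. The sum over $j$ can therefore be expanded term by term.

We have proved that in both ensembles there are analytic functions $P_j(x)$ such that, uniformly for bounded $x$,
\begin{equation}\label{allorders}
\av{\psi_{1+x/L^2}(L)}\sim\sum_{j\ge2}P_j(x)L^{-j},\qquad
\av{\lambda(L)}\sim-\sum_{j\ge2}P_j'(0)L^{2-j},
\end{equation}
as asymptotic series. By (\ref{G}), $P_2=-\lambda_0x-\pi^2/(2K)$. In case (II) the coefficients are continuous in $\rho$.

To calculate the next coefficients we work in ensemble (I). From here on $v$ stands for the leading term in (\ref{v}), and primes and $\partial$ denote derivatives with respect to the angle. Put $u(\phi)=\ov{v^2}$ and $s(\phi)=\ov{v^3}$. Taylor expansion shows that the average over one site acts on smooth functions of $\phi$ as $\exp(k\partial+k^2Q+k^3R)+O(\ep^4)$, where
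\begin{equation}\label{QR}
\begin{aligned}
Q&=\tfrac12\ov{(v\partial)^2}=\tfrac12u\,\partial^2+\tfrac14u'\partial,\\
R&=\tfrac16\ov{(v\partial)^3}-\tfrac1{12}\ov{[v\partial,[v\partial,\partial]]}
=\tfrac16s\,\partial^3+\tfrac16s'\partial^2+c\,\partial,
\end{aligned}
\end{equation}
and $c=\frac16\ov{v(vv')'}+\frac1{12}\ov{(vv''-v'^2)}$. Let $Q_\tau,R_\tau$ be these operators with their coefficients evaluated at $\phi+\tau$. For a polynomial $f$ define
\[
\Phi(t,\phi)=\Big[1+k\!\int_0^t\!Q_\tau\,d\tau+k^2\!\int_0^t\!R_\tau\,d\tau
+k^2\!\int_0^t\!d\tau_2\!\int_0^{\tau_2}\!d\tau_1\,Q_{\tau_1}Q_{\tau_2}\Big]f(\phi+t).
\]
It satisfies $\partial_t\Phi=(\partial+kQ+k^2R)\Phi+O(k^3)$. The average over one site therefore turns $\Phi(t,\cdot)$ into $\Phi(t+k,\cdot)+O(\ep^4)$. Adding the $L$ errors, as in the analysis of discretized diffusions \cite{TT}, gives $\av{f(\phi_L)}=\Phi(kL,\phi_0)+O(\ep^3)$.

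Take $f=(\phi+\phi_0-T)^n$. At $\phi=\phi_0+kL$ all its derivatives are $O(\ep^3)$, except the $n$th. The coefficients of $Q$ and $R$ are integrated from $\phi_0$ to $T-\phi_0+O(\ep^3)$. Extending this range to $[0,T]$ is compensated by the term $-k^2(Q_0+Q_T)/(2K)$, taken at $\phi=0$. With $u_i=u(\tau_i)$, the product in the double integral is
\[
Q_{\tau_1}Q_{\tau_2}=\tfrac14u_1u_2\,\partial^4+\tfrac18(5u_1u_2'+u_1'u_2)\,\partial^3
+\tfrac1{16}(8u_1u_2''+3u_1'u_2')\,\partial^2+\tfrac1{16}(2u_1u_2'''+u_1'u_2'')\,\partial .
\]
We integrate by parts, using $u(0)=\sigma^2$, $u'(0)=0$ and $s(0)=\ov{\xi^3}$. The outcome is $\av{\delta^n}/n!=kD_n+k^2E_n+O(\ep^3)$, where the only nonzero coefficients are
\begin{equation}\label{DE}
\begin{aligned}
D_1&=\tfrac14(u-\sigma^2),\qquad D_2=\tfrac12I,\qquad I\equiv\textstyle\int u,\\
E_1&=\textstyle\int c+\frac1{16}\int u'^2+\frac18Iu''-\frac1{16}(u+\sigma^2)u'-u'/(8K),\\
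E_2&=\tfrac16(s-\ov{\xi^3})+\tfrac12Iu'-\tfrac14(u^2-\sigma^4)+\tfrac3{32}(u-\sigma^2)^2-(u+\sigma^2)/(4K),\\
E_3&=\textstyle\frac16\int s-\frac12\int u^2+\frac18(5u-\sigma^2)I,\qquad E_4=\frac18I^2 .
\end{aligned}
\end{equation}
Here the integrals run over $[0,T]$, and the other functions are evaluated at $T$.

These expressions have to be inserted in (\ref{Lag}). Hold $\chi$ fixed for the moment, and let $W(T)$ be any smooth function. At $T=\pi$ we have $u=\sigma^2$, $s=\ov{\xi^3}$ and $u'=s'=0$, and we find
\begin{equation}\label{sums}
\begin{aligned}
\sum_n(-1)^n\partial_T^{\,n-1}(WD_n)&=\tfrac12\sigma^2W+\tfrac12IW',\\
\sum_n(-1)^n\partial_T^{\,n-1}(WE_n)&=B_0W+B_1W'+B_2W''+\tfrac18I^2W''' .
\end{aligned}
\end{equation}
The coefficients are
\begin{equation}\label{B}
\begin{aligned}
B_0&=-E_1+E_2'-E_3''+E_4'''=\int_0^\pi\Big[\tfrac16\ov{(1+v)v'^2}-\tfrac1{16}u'^2\Big]d\phi,\\
B_1&=E_2-2E_3'+3E_4''=\tfrac34\sigma^4-\tfrac13\ov{\xi^3}-\sigma^2/(2K),\\
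B_2&=-E_3+3E_4'=\tfrac14\sigma^2I+\int_0^\pi\big(\tfrac12u^2-\tfrac16s\big)\,d\phi .
\end{aligned}
\end{equation}
In $B_0$ the terms $Iu''$ have cancelled, since $-\frac18+\frac12-\frac58+\frac14=0$. With $v=\frac12(\xi+\chi)+\frac12(\xi-\chi)\cos2\phi$ the integrals needed below are elementary:
\begin{equation}\label{IB}
\begin{aligned}
I&=\tfrac\pi8\big(3\sigma^2+2\,\ov{\xi\chi}+3\,\ov{\chi^2}\big),\\
B_0&=\pi\Big[\tfrac1{12}\ov{(\xi-\chi)^2}+\tfrac1{24}\ov{(\xi+\chi)(\xi-\chi)^2}
-\tfrac1{32}\big(\ov{\xi^2-\chi^2}\big)^2-\tfrac1{128}\big(\ov{(\xi-\chi)^2}\big)^2\Big].
\end{aligned}
\end{equation}

In reality $\chi$ is proportional to $x/T^2$. But $D_n$ and $E_n$ are polynomials in $\chi$, so we can apply (\ref{sums}) to each homogeneous part and include its power of $T$ in $W$. Since $k=\ep T$ and $\partial_TG=T/K+O(\ep^2)$, the average of (\ref{Lag}) becomes
\begin{equation}\label{master}
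\begin{aligned}
-\frac{\av{\psi_\beta}}{\ep^2}={}&G(\pi,x)+\frac\ep{2K}\Big[\sigma^2T^2+\partial_T(T^2I)\Big]_{T=\pi}\\
&+\frac{\ep^2}K\Big[T^3B_0+3T^2B_1+\partial_T^2(T^3B_2)+\tfrac18\partial_T^3(T^3I^2)\Big]_{T=\pi}+O(\ep^3).
\end{aligned}
\end{equation}
In this formula $I$, $B_0$ and $B_2$ are the integrals over $[0,\pi]$, and they depend on $T$ only through $\chi$. It gives the average pressure with an error $O(L^{-5})$.

The Lyapunov exponent is the part of (\ref{master}) linear in $x$. This part carries a factor $T^{-2}$. Its contribution to $T^2I$ is thus constant in $T$, and its contributions to $T^3B_2$ and $T^3I^2$ are linear in $T$. All three are removed by the derivatives, and $B_1$ does not depend on $x$. In particular there is no term of order $1/L$. Only $B_0$ survives, and by (\ref{IB}) it contributes
\[
\pi^2\ep^2\Big(\tfrac1{12}\ov{\xi^2\eta}+\tfrac13\ov{\xi\eta}-\tfrac1{16}\sigma^2\,\ov{\xi\eta}\Big).
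\]
Adding $\partial_xG(\pi,0)$ from (\ref{G}) and (\ref{Theta}), we arrive at the central formula of this letter. For every mixture of type (I),
\begin{equation}\label{main}
\boxed{\;\av{\lambda(L)}=\lambda_0+\frac{\pi^2}{L^2}\bigg[-\frac{\ov{\kappa\ln\kappa}}{2K^2}
+\frac14\,\ov{\xi^2\eta}+\Big(\frac12-\frac{\sigma^2}{16}\Big)\ov{\xi\eta}\bigg]+O(L^{-3}).\;}
\end{equation}
The first line of (\ref{master}) gives, for $\beta-1=O(L^{-2})$,
\begin{equation}\label{psiI}
\av{\psi_\beta}=-(\beta-1)\lambda_0-\gamma_0\Big(1+\frac{7\sigma^2}{4L}\Big)
+\frac{3K\,\ov{\eta^2}}{2\pi^2}(\beta-1)^2L+O(L^{-4}),\qquad\gamma_0\equiv\frac{\pi^2\ep^2}{2K}.
\end{equation}
Hence $\av{h_{\rm KS}}=\av\lambda-\pi^2/(2KL^2)+O(L^{-3})$.

For identical scatterers on independent sites we have $\eta=\rho h\xi$, $\sigma^2=(1-\rho)/\rho$ and $\ov{\xi^3}=(1-\rho)(1-2\rho)/\rho^2$. Then (\ref{main}) reduces to
\begin{equation}\label{LLG}
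\boxed{\;\av{\lambda(L)}=\rho h+\frac{\pi^2}{\rho L^2}\bigg[\frac p{2q}\ln\frac pq+\frac{h\,(1-\rho)(3+\rho)}{16}\bigg]+O(L^{-3}).\;}
\end{equation}
The first term in the bracket is the mean field value (\ref{MF}). The second is new, and it is positive for all $0<\rho<1$ and $0<p<1$.

Equation (\ref{LLG}) also holds at fixed $N$. By (\ref{allorders}), in ensemble (II) we have $\av\lambda=\rho h+c_1(\rho)/L+c_2(\rho)/L^2+O(L^{-3})$ with continuous $c_1,c_2$. Averaging this over a binomial $N$ must return (\ref{LLG}). The term $\rho h$ is linear in $N$ and reproduces itself. Continuity then forces $c_1=0$, and next identifies $c_2$ with the coefficient in (\ref{LLG}).

For the pressure the same argument produces one change. Binomial averaging of $P_2/L^2$ adds $\rho(1-\rho)\,\partial_\rho^2P_2/(2L^3)=-\gamma_0\sigma^2/L+O(L^{-4})$. At fixed $N$ the factor $7/4$ in (\ref{psiI}) is therefore replaced by $3/4$. For $\beta-1=O(L^{-2})$ this gives the leading correction to the mean field pressure,
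\begin{equation}\label{psiII}
\av{\psi_\beta}=\psi_\beta^{\rm MF}-\frac{3(1-\rho)}{4N}\bigg[\gamma_0-\frac{(\beta-1)^2\lambda_0^2}{\gamma_0}\bigg]+O(L^{-4}).
\end{equation}
Here $\gamma_0=-\psi_1^{\rm MF}$ is the mean field escape rate.

The fluctuations follow from the term $n=1$ in (\ref{Lag}), the remainder being $O(\delta_*^2)$. In (\ref{mart}), at $T=\pi$, replace $\phi_{r-1}$ by $\pi r/L$. In case (I) the difference is a martingale whose increments have norm $O(L^{-3/2})$, so it has norm $O(1/L)$. Consequently
\begin{equation}\label{fluct}
\lambda-\lambda_0=\frac2L\sum_r\eta_r\sin^2\frac{\pi r}L+O(L^{-3/4}),\qquad
\frac\gamma{\gamma_0}-1=-\frac2L\sum_r\xi_r\cos^2\frac{\pi r}L+O(L^{-3/4})
\end{equation}
in every norm $\|\cdot\|_n$. The error is $O(1/L)$ in case (I), and the weaker form allows for the factor $(L+1)^{1/n}$, with $n\ge4$, lost in passing to case (II). In case (I), $\sqrt L\,(\lambda-\lambda_0)$ is thus asymptotically Gaussian with variance $\frac32\ov{\eta^2}$. In case (II) we have $\sum_r\xi_r=0$. Then $\lambda/\lambda_0-1$ and $\gamma/\gamma_0-1$ are \emph{both} given, to leading order, by $-N^{-1}\sum\cos(2\pi r/L)$, summed over the scatterers. By the central limit theorem for sampling without replacement \cite{Haj}, this is asymptotically Gaussian with variance $(1-\rho)/(2N)$.

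We mention three checks, which are not part of the proof. First, the correction in (\ref{psiII}) vanishes at $\beta-1=-\gamma_0/\lambda_0$. It must do so, because the zero of the pressure is the same for all configurations of $N$ scatterers \cite{AE}. Second, if $v_r=\xi_r$ the root is explicit, $T_L=\pi/(1+\ep\sum_r\xi_r)$, and its moments agree with (\ref{sums}) and (\ref{B}). Third, for small $p$ one can label the chain by its gaps instead of its sites. To leading order the disorder then enters through $\zeta$ alone, so that different terms of $B_0$ are tested. Among them is $-5\pi(\ov{\chi^2})^2/128$, which matches the high-energy expansion of Halperin's density of states for white noise \cite{Hal}. In place of $(1-\rho)(3+\rho)/16$ this route gives $\frac14C_3-\frac5{16}C_2^2$, where $C_2=1-\rho$ and $C_3=(1-\rho)(2-\rho)$ are the cumulants of a gap in units of its mean. The two expressions are equal.

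We turn to the simulations published in Ref.~\cite{EDNJ}; no new ones were made. They concern the reduced exponent $\ell=(\lambda-\lambda_0)(N+2p/q)^2/\rho$ in ensemble (II). By (\ref{fluct}) its width is asymptotically $h\,(N+2p/q)^2\sqrt{(1-\rho)/(2N)}$. For $N=200$, $L=1000$ and $p=0.2$ this equals $9.0\times10^2$, and the reported width is $900$. By (\ref{LLG}) its mean tends to
\begin{equation}\label{ell}
\lim_{L\to\infty}\av\ell=\pi^2\Big[\frac p{2q}\ln\frac pq+\frac{h\,(1-\rho)(3+\rho)}{16}\Big].
\end{equation}

\begin{table}[h]
\caption{The limit (\ref{ell}), followed in brackets by the value measured in Ref.~\cite{EDNJ} at $N=200$.}
\begin{tabular}{|c|c|c|c|c|}\hline
$p$&$\rho=0.2$&$\rho=0.5$&$\rho=0.8$&MFT\\ \hline
0.2&$-0.92\ [-1.7\pm0.1]$&$-1.17\ [-1.4\pm0.1]$&$-1.48\ [-1.4\pm0.1]$&$-1.71$\\
0.5&$1.09\ [0.3\pm0.3]$&$0.75\ [0.3\pm0.2]$&$0.32\ [0.5\pm0.1]$&$0$\\
0.8&$28.15\ [27.7\pm0.6]$&$27.90\ [28.1\pm0.4]$&$27.60\ [27.6\pm0.3]$&$27.36$\\ \hline
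\end{tabular}
\end{table}

None of the eighteen means tabulated in Ref.~\cite{EDNJ} lies below the mean field value, in line with the sign of our correction, and the excesses have the predicted order of magnitude. The agreement is not quantitative, however. In the table above three entries differ from (\ref{ell}) by two to three quoted errors, and the entry $p=\rho=0.2$ by about eight. Also, (\ref{psiII}) puts the mean escape rate $1.35\%$ above MFT at $N=50$, $\rho=0.1$, whereas deviations below $0.5\%$ were reported. We have not traced these differences. At $p=\rho=0.2$ the mean of $\ell$ is only a thousandth of its width, so a very small bias in the sampling would be visible, and a new measurement would be useful.

Three comments close this letter.

(i) MFT gives the leading term of the escape rate correctly, but not the leading size dependence of the Lyapunov exponent or of the KS entropy. At $p=1/2$ it predicts no $L^{-2}$ term in $\av\lambda$, whereas the true term is positive. For $p$ slightly below $1/2$ it predicts the wrong sign. The missing term is the same in $\av\lambda$ and $\av{h_{\rm KS}}$, so it cancels in the escape-rate formula for the diffusion coefficient $1/(2K)$.

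(ii) Equation (\ref{main}) identifies the origin of the correction. It is the correlation between the entropy $h_r$ produced at a site and the resistance $\kappa_r$ which that site offers to diffusion. Even the third joint moment $\ov{\xi^2\eta}$ enters, so a Gaussian model of the disorder would not give the right coefficient.

(iii) The expansions are asymptotic, and we make no claim about their convergence. They cover the range $\beta-1=O(L^{-2})$, which contains both $\beta=1$ and the Hausdorff dimension of the repeller. The localized regime of Refs.~\cite{ABED,AE} lies outside this range. The proof relies on a single phase angle, and the corresponding problem in higher dimensions is not treated here.

\end{document}
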